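\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[Short proofs for composition operators]{Short proofs for composition operators on the $H^2$ space of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathscr{C}_\varphi$ be the composition operator on the Hardy space $\mathscr{H}^2$ of Dirichlet series with symbol $\varphi(s)=c_0s+\varphi_0(s)$, where $c_0\geq1$. Brevig and Perfekt estimated the approximation numbers of $\mathscr{C}_\varphi$ when $\varphi_0$ involves only a sparse set of primes, and characterized its compactness when $\varphi_0$ involves only one prime. We give short proofs of these theorems. The upper estimate comes from splitting the standard basis into three parts, and it holds under a weaker hypothesis, which is sharp. The polynomial lower estimate needs no sparseness at all. The compactness theorem follows from an exact identity between two counting functions.
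\end{abstract}

\subjclass[2020]{Primary 47B33. Secondary 30B50, 30H10.}

\maketitle

\section{Introduction}
The functions $e_n(s)=n^{-s}$, $n\geq1$, form an orthonormal basis of the Hardy space $\mathscr{H}^2$ of Dirichlet series. Gordon and Hedenmalm \cite{GH99} found all symbols $\varphi$ for which $\mathscr{C}_\varphi f=f\circ\varphi$ is a bounded operator on $\mathscr{H}^2$. We are concerned with those that have a linear term. Write $\mathbb{C}_0$ for the half-plane $\mre s>0$.

\begin{definition}
A function $\varphi(s)=c_0s+\varphi_0(s)$ belongs to $\mathscr{G}_{\geq1}$ if $c_0$ is a positive integer, the series $\varphi_0(s)=\sum_{n\geq1}c_nn^{-s}$ converges uniformly for $\mre s>\varepsilon$ whenever $\varepsilon>0$, and the number
\[\vartheta=\inf_{s\in\mathbb{C}_0}\mre\varphi_0(s)\]
is non-negative.
\end{definition}

The approximation numbers of an operator $T$ are $a_n(T)=\inf_{\rank R<n}\|T-R\|$. For $\varphi\in\mathscr{G}_{\geq1}$, the work of Bayart, Queff\'elec, and Seip \cite{BQS16} gives
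\begin{equation}\label{eq:BQS}
p_n^{-\mre c_1}\leq a_n(\mathscr{C}_\varphi)\leq n^{-\vartheta},
\end{equation}
where $p_1<p_2<\cdots$ are the primes. Brevig and Perfekt \cite{BP22} obtained much more precise results by limiting the primes that occur in $\varphi_0$. The purpose of this note is to give simpler proofs of their theorems. No result of \cite{BP22} is assumed.

Given a set of primes $\mathbb{P}$, let $\mathscr{M}(\mathbb{P})$ consist of the positive integers with all their prime factors in $\mathbb{P}$. A Dirichlet series is \emph{supported} on $\mathbb{P}$ if its coefficients vanish outside $\mathscr{M}(\mathbb{P})$. Following \cite{BP22}, we call $\mathbb{P}$ \emph{$\nu$-sparse} if $\sum_{p\in\mathbb{P}}p^{-\nu}$ converges, and \emph{sparse} if this holds with $\nu=1$. The main estimate is as follows.

\begin{theorem}\label{thm:main}
Let $\varphi\in\mathscr{G}_{\geq1}$, with $\varphi_0$ supported on $\mathbb{P}$.
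\begin{enumerate}
\item[(a)] If $\mathbb{P}$ is sparse, then $a_n(\mathscr{C}_\varphi)\gg\|\mathscr{C}_\varphi e_n\|$.
\item[(b)] If $\mathbb{P}$ is $\nu$-sparse, where $0<\nu<1$ and $2\vartheta\geq\nu$, then $a_n(\mathscr{C}_\varphi)\ll\|\mathscr{C}_\varphi e_n\|$.
\end{enumerate}
The implied constants depend only on $\varphi_0$ and, in \textup{(b)}, on $\nu$.
\end{theorem}

This contains \cite[Thm.~1.3]{BP22}, where (b) requires that $2\vartheta\geq\nu/(1-\nu)$. We keep the basic idea of that paper, which is that $\mathscr{C}_\varphi$ is an orthogonal sum of blocks, and our proof of (a) is a condensed form of theirs. The proof of (b) is different. In \cite{BP22}, every approximation number of every block is estimated through pointwise bounds, and the results are merged by inverting a distribution function. Here we write $\mathscr{C}_\varphi$ as a sum of three operators: one of small rank, one of small Hilbert--Schmidt norm, and one of small norm. The resulting condition $2\vartheta\geq\nu$ cannot be relaxed.

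The next estimate is \cite[Thm.~1.2]{BP22} with the sparseness hypothesis removed. Together with \eqref{eq:BQS}, it shows that $a_n(\mathscr{C}_\varphi)=n^{-\vartheta+o(1)}$ throughout $\mathscr{G}_{\geq1}$.

\begin{theorem}\label{thm:lower}
If $\varphi\in\mathscr{G}_{\geq1}$ and $\varepsilon>0$, then $a_n(\mathscr{C}_\varphi)\gg n^{-\vartheta-\varepsilon}$. The implied constant depends only on $\varphi_0$ and $\varepsilon$.
\end{theorem}

The other main topic of \cite{BP22} is compactness, and its relation to the Nevanlinna counting function
\[N_\varphi(w)=\sum_{s\in\mathbb{C}_0,\ \varphi(s)=w}\mre s,\qquad w\in\mathbb{C}_0.\]
Shapiro's theorem for the unit disc \cite{Shapiro87} suggests the condition
\begin{equation}\label{eq:littleo}
\lim_{\mre w\to0^+}\frac{N_\varphi(w)}{\mre w}=0,
\end{equation}
where the limit is uniform in $\mim w$. Bayart showed that \eqref{eq:littleo} implies compactness, first for bounded $\mim\varphi_0$ \cite{Bayart03} and later, building on \cite{BP22}, for all symbols in $\mathscr{G}_{\geq1}$ \cite{Bayart21}. Bailleul \cite{Bailleul15} proved the converse for finitely valent symbols involving finitely many primes. The following characterization is \cite[Thm.~1.5]{BP22}.

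\begin{theorem}[Brevig--Perfekt]\label{thm:compact}
Let $\varphi\in\mathscr{G}_{\geq1}$, with $\varphi_0$ supported on a single prime $p$. Then \eqref{eq:littleo} is necessary and sufficient for $\mathscr{C}_\varphi$ to be compact.
\end{theorem}

The arguments of \cite{BP22} and \cite{Bayart21} use counting functions restricted to half-strips, which are estimated by conformal mapping and Littlewood's inequality. Necessity is obtained in \cite{BP22} from a Kellogg--Warschawski theorem and the sub-mean value property. We need none of these tools. The substitution $z=p^{-s}$ turns $\varphi$ into a self-map $\psi$ of the disc. The composition operator of $\psi$ is a factor of every block of $\mathscr{C}_\varphi$, and the counting function of $\psi$ is a multiple of a finite sum of translates of $N_\varphi$. What remains is Shapiro's criterion for $\psi$, of which we include a short proof. A different transference from the disc, for $c_0=0$, is due to Queff\'elec and Seip \cite[Sec.~9]{QS15}.

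Restricted counting functions have one more use in \cite{BP22}, namely the following result on angle maps \cite[Thm.~1.6]{BP22}. They can be avoided here as well.

\begin{theorem}[Brevig--Perfekt]\label{thm:angle}
Let $p$ be a prime, $c_0$ a positive integer, and $0<\alpha<1$. The symbol
\[\varphi(s)=c_0s+\left(\frac{1-p^{-s}}{1+p^{-s}}\right)^\alpha\]
belongs to $\mathscr{G}_{\geq1}$, and $a_n(\mathscr{C}_\varphi)^2\asymp(\log n)^{1-1/\alpha}$ for $n\geq2$.
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:prelim} collects standard facts. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Section~\ref{sec:approx}, Theorem~\ref{thm:compact} in Section~\ref{sec:compact}, and Theorem~\ref{thm:angle} in Section~\ref{sec:angle}. Of the earlier lemmas, Section~\ref{sec:compact} uses only Lemma~\ref{lem:orth}.

\subsection*{Notation}
Both $A\ll B$ and $B\gg A$ mean that $A\leq CB$ for a positive constant $C$, and $A\asymp B$ means that $A\ll B\ll A$. Solutions of equations are counted with multiplicity. We write $H^2$ for the Hardy space of the unit disc $\mathbb{D}$, and $\mathbb{T}=\partial\mathbb{D}$.

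\section{Preliminaries}\label{sec:prelim}
Three properties of approximation numbers are immediate from the definition. First, $a_n(ST)\leq a_n(S)\|T\|$. Second, $a_n(T)\geq c$ if $\|Tf\|\geq c\|f\|$ on a subspace of dimension $n$. Third,
\begin{equation}\label{eq:three}
a_{2n-1}(R+S+T)\leq a_n(S)+\|T\|\qquad\text{if }\rank R<n.
\end{equation}
We also need the two expressions for the Hilbert--Schmidt norm (see \cite{GK69}),
\begin{equation}\label{eq:HS}
\|S\|_{\mathrm{HS}}^2=\sum_{m=1}^\infty\|Se_m\|^2=\sum_{m=1}^\infty a_m(S)^2.
\end{equation}
In particular, $na_n(S)^2\leq\|S\|_{\mathrm{HS}}^2$.

We quote two classical results on Dirichlet series. The first is that $\|\mathscr{C}_\varphi\|\leq1$ for every $\varphi\in\mathscr{G}_{\geq1}$ \cite[p.~329]{GH99}. For the second, let $\mathbb{T}^\infty$ be the group of completely multiplicative functions $\chi\colon\mathbb{N}\to\mathbb{T}$, with Haar probability measure $\mu$. For $g=\sum b_ne_n$, put $g_\chi=\sum b_n\chi(n)e_n$. If $g$ converges in some half-plane and extends to a bounded analytic function in $\mathbb{C}_0$, then $g^\ast(\chi)=\lim_{\sigma\to0^+}g_\chi(\sigma)$ exists almost everywhere, and
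\[\|g\|_{\mathscr{H}^2}=\|g^\ast\|_{L^2(\mu)},\qquad \sup_{\mathbb{C}_0}|g|=\|g^\ast\|_{L^\infty(\mu)};\]
see \cite{HLS97,SS09}.

Apply this to $g=n^{-\varphi_0}$, for which $g_\chi=n^{-(\varphi_0)_\chi}$. The case $n=2$ shows that $u(\chi)=\lim_{\sigma\to0^+}\mre(\varphi_0)_\chi(\sigma)$ exists almost everywhere and that $\essinf u=\vartheta$. The limit is finite almost everywhere, since $\int u\,d\mu\leq\mre c_1$ by Fatou's lemma. As $\mathscr{C}_\varphi e_n=e_{n^{c_0}}n^{-\varphi_0}$, we arrive at the familiar formula
\[\omega(n):=\|\mathscr{C}_\varphi e_n\|^2=\int_{\mathbb{T}^\infty}n^{-2u}\,d\mu.\]

\begin{lemma}\label{lem:omega}
Let $\varphi\in\mathscr{G}_{\geq1}$. Then
\begin{enumerate}
\item[(i)] $n^{2\vartheta}\omega(n)$, and hence $\omega(n)$, is positive and non-increasing;
\item[(ii)] $\omega(mn)\geq\omega(m)\omega(n)$ for all $m,n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
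Part (i) holds because $0\leq\vartheta\leq u<\infty$. Part (ii) is Chebyshev's integral inequality: integrate
\[\big(m^{-2u(\chi)}-m^{-2u(\chi')}\big)\big(n^{-2u(\chi)}-n^{-2u(\chi')}\big)\geq0\]
with respect to $\chi$ and $\chi'$.
\end{proof}

\section{Orthogonality and approximation numbers}\label{sec:approx}
Suppose that $\varphi\in\mathscr{G}_{\geq1}$ and that $\varphi_0$ is supported on $\mathbb{P}$. Every positive integer factors uniquely as $jk$, where $j$ has no prime factor in $\mathbb{P}$ and $k\in\mathscr{M}(\mathbb{P})$. \emph{From now on, the letters $j$ and $k$ are reserved for integers of these two kinds.} Let $\mathscr{H}^2_j$ be the closed span of the vectors $e_{jk}$ as $k$ varies, so that $\mathscr{H}^2=\bigoplus_j\mathscr{H}^2_j$. The following observation is due to Brevig and Perfekt \cite[Lem.~3.1]{BP22}.

\begin{lemma}\label{lem:orth}
The images $\mathscr{C}_\varphi(\mathscr{H}^2_j)$ are mutually orthogonal.
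\end{lemma}

\begin{proof}
Expanding the exponential shows that $(jk)^{-\varphi_0}$ is supported on $\mathbb{P}$. Hence $\mathscr{C}_\varphi e_{jk}=e_{j^{c_0}}e_{k^{c_0}}(jk)^{-\varphi_0}$ lies in $\mathscr{H}^2_{j^{c_0}}$, and the integers $j^{c_0}$ are distinct.
\end{proof}

In proving Theorem~\ref{thm:main} we may take $\mathbb{P}$ to be the smallest set supporting $\varphi_0$, so that it is determined by $\varphi_0$. Note that $\sum_kk^{-\nu}=\prod_{p\in\mathbb{P}}(1-p^{-\nu})^{-1}$ is finite when $\mathbb{P}$ is $\nu$-sparse.

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(a)}]
Choose an integer $K$ with $\sum_{k>K}1/k\leq1/2$. At most half of the integers $jk\leq2Kn$ have $k>K$. At least $Kn$ of them therefore have $k\leq K$, and these involve at least $n$ different values of $j\leq2Kn$. The corresponding vectors $\mathscr{C}_\varphi e_j$ are orthogonal, so Lemma~\ref{lem:omega} gives
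\[a_n(\mathscr{C}_\varphi)^2\geq\omega(2Kn)\geq\omega(2K)\omega(n).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(b)}]
Fix $n$ and set $Z=\sum_kk^{-\nu}$. Since $\nu\leq2\vartheta$, Lemma~\ref{lem:omega}~(i) shows that $\omega(jk)\leq\omega(n)(n/(jk))^\nu$ when $jk\geq n$. Thus, for each $j$,
\begin{equation}\label{eq:key}
\sum_{k\geq n/j}\|\mathscr{C}_\varphi e_{jk}\|^2\leq Z\omega(n)\left(\frac nj\right)^\nu.
\end{equation}
Write $\mathscr{C}_\varphi=R+S+T$, where $R$, $S$, and $T$ agree with $\mathscr{C}_\varphi$ on the vectors $e_{jk}$ with
\[jk<n,\qquad j<n\leq jk,\qquad\text{and}\qquad n\leq j,\]
respectively, and vanish on the other basis vectors. Then $\rank R<n$. Summing \eqref{eq:key} over $j<n$ gives
\[a_n(S)^2\leq\frac{\|S\|_{\mathrm{HS}}^2}{n}\leq\frac{Z\omega(n)}{n}\int_0^n\left(\frac nx\right)^\nu dx=\frac{Z\omega(n)}{1-\nu}.\]
For $j\geq n$, the restriction of $\mathscr{C}_\varphi$ to $\mathscr{H}^2_j$ has squared norm at most $Z\omega(n)$, again by \eqref{eq:key}. Hence $\|T\|^2\leq Z\omega(n)$ by Lemma~\ref{lem:orth}. If $m$ is $2n-1$ or $2n$, then $\omega(m)\geq\omega(2n)\geq\omega(2)\omega(n)$, and \eqref{eq:three} yields
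\[a_m(\mathscr{C}_\varphi)^2\leq\frac{4Z}{1-\nu}\,\omega(n)\leq\frac{4Z}{(1-\nu)\omega(2)}\,\omega(m).\qedhere\]
\end{proof}

The next proof makes no use of orthogonality or of the primes.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $0<\delta<1$. The set where $2u<2\vartheta+\delta$ has measure $c>0$, so $m^{2\vartheta}\omega(m)\geq cm^{-\delta}$ for all $m$. Given $n$, put $N=\lceil(2n/c)^{1/(1-\delta)}\rceil$, and define $S$ by $Se_m=m^\vartheta\mathscr{C}_\varphi e_m$ for $m\leq N$ and $Se_m=0$ for $m>N$.

Since $S$ is $\mathscr{C}_\varphi$ times a diagonal operator of norm $N^\vartheta$, we have $a_m(S)\leq N^\vartheta a_m(\mathscr{C}_\varphi)$. Since $S$ is also $\mathscr{C}_{\varphi-\vartheta}$ times an orthogonal projection of rank $N$, and $\varphi-\vartheta\in\mathscr{G}_{\geq1}$, we have $a_m(S)\leq1$. Use the latter bound for $m\leq n$ and the former for $m>n$. By \eqref{eq:HS},
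\[2n\leq cN^{1-\delta}\leq\sum_{m=1}^N\|Se_m\|^2=\sum_{m=1}^Na_m(S)^2\leq n+N^{1+2\vartheta}a_n(\mathscr{C}_\varphi)^2.\]
Hence $a_n(\mathscr{C}_\varphi)^2\geq nN^{-1-2\vartheta}\gg n^{-(2\vartheta+\delta)/(1-\delta)}$, and it remains to take $\delta$ small.
\end{proof}

\begin{remark}
The condition $2\vartheta\geq\nu$ in Theorem~\ref{thm:main}~(b) is sharp. Let $0\leq2\vartheta<\lambda<\nu<1$ and $\mathbb{P}=\{p_{\lfloor m^{1/\lambda}\rfloor}:m\geq1\}$. Since $p_n\asymp n\log n$, the set $\mathbb{P}$ is $\nu$-sparse, while $\sum_kk^{-2\vartheta}=\infty$. Take
\[\varphi(s)=s+\vartheta+\sum_{p\in\mathbb{P}}p^{-2}(1-p^{-s}),\]
and let $f$ be a Dirichlet polynomial of norm $1$ supported on $\mathbb{P}$. Both $u$ and $(\mathscr{C}_\varphi f)^\ast$ are continuous. The first is minimal exactly where $\chi=1$ on $\mathbb{P}$, and there the second equals $f(\vartheta)$. Hence
\[\frac{\|\mathscr{C}_\varphi(e_jf)\|^2}{\omega(j)}=\frac{\int j^{-2u}|(\mathscr{C}_\varphi f)^\ast|^2\,d\mu}{\int j^{-2u}\,d\mu}\longrightarrow|f(\vartheta)|^2\qquad\text{as }j\to\infty.\]
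By the proof of (a), applied with $2n$, there are at least $n$ values of $j$ in $(n,4Kn]$. The corresponding vectors $e_jf$ show that $\liminf a_n(\mathscr{C}_\varphi)^2/\omega(n)\geq\omega(4K)|f(\vartheta)|^2$. The supremum of $|f(\vartheta)|^2$ over all such $f$ is $\sum_kk^{-2\vartheta}$, so $a_n(\mathscr{C}_\varphi)/\|\mathscr{C}_\varphi e_n\|\to\infty$.
\end{remark}

\section{Proof of Theorem~\ref{thm:compact}}\label{sec:compact}
Now let $\mathbb{P}=\{p\}$. Then $\varphi_0(s)=\Phi(p^{-s})$, where $\Phi$ is analytic in $\mathbb{D}$ and $\mre\Phi\geq0$. The function
\[\psi(z)=z^{c_0}p^{-\Phi(z)}\]
maps $\mathbb{D}$ into itself, fixes the origin, and satisfies $\psi(p^{-s})=p^{-\varphi(s)}$. Set
\[C_\psi F=F\circ\psi\qquad\text{and}\qquad N_\psi(\xi)=\sum_{\psi(z)=\xi}\log\frac1{|z|}\]
for $F\in H^2$ and $0<|\xi|<1$. The formula $U_jF(s)=j^{-s}F(p^{-s})$ defines a unitary map from $H^2$ onto $\mathscr{H}^2_j$, and substitution gives
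\begin{equation}\label{eq:blocks}
\mathscr{C}_\varphi U_j=U_{j^{c_0}}M_jC_\psi,
\end{equation}
where the contraction $M_j$ is multiplication by $j^{-\Phi}$ on $H^2$.

\begin{lemma}\label{lem:transfer}
The operator $\mathscr{C}_\varphi$ is compact if and only if $C_\psi$ is compact.
\end{lemma}

\begin{proof}
Necessity is the case $j=1$ of \eqref{eq:blocks}. Suppose that $C_\psi$ is compact. Since $z^n\to0$ weakly, we have $\|\psi^n\|\to0$. Thus $|\psi|<1$, that is, $\mre\Phi>0$, almost everywhere on $\mathbb{T}$. By dominated convergence, the contractions $M_j$ tend to $0$ strongly, and hence uniformly on compact subsets of $H^2$. The compact operators $M_jC_\psi$ therefore tend to $0$ in norm. By \eqref{eq:blocks} and Lemma~\ref{lem:orth}, $\mathscr{C}_\varphi$ is compact.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\tau=2\pi/\log p$. If $w\in\mathbb{C}_0$ and $\xi=p^{-w}$, then
\[\frac{N_\psi(\xi)}{\log(1/|\xi|)}=\sum_{l=0}^{c_0-1}\frac{N_\varphi(w+il\tau)}{\mre w}.\]
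\end{lemma}

\begin{proof}
The solutions of $\psi(z)=\xi$ are the points $z=p^{-s}$ with $s\in\mathbb{C}_0$ and $\varphi(s)\in w+i\tau\mathbb{Z}$. Here $z$ determines $s$ modulo $i\tau$, and $\varphi(s+i\tau)=\varphi(s)+ic_0\tau$. Each solution $z$ thus comes from exactly one $s$ such that $\varphi(s)=w+il\tau$ with $0\leq l<c_0$. The multiplicities agree, because $s\mapsto p^{-s}$ is locally conformal. Finally, $\log|z|/\log|\xi|=\mre s/\mre w$.
\end{proof}

The last lemma is Shapiro's criterion \cite{Shapiro87} for a map fixing the origin. Our proof of sufficiency is the usual one \cite[Ch.~10]{Shapiro93}. For necessity we test on reproducing kernels, as in \cite{Akeroyd,Shapiro87}. In place of the sub-mean value property, we use the classical computation of the distance from $1$ to $BH^2$ for a Blaschke product $B$.

\begin{lemma}\label{lem:disc}
The operator $C_\psi$ is compact if and only if $N_\psi(\xi)=o(\log(1/|\xi|))$ as $|\xi|\to1^-$.
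\end{lemma}

\begin{proof}
The Littlewood--Paley identity
\[\|F\|^2=|F(0)|^2+\frac2\pi\int_{\mathbb{D}}|F'(z)|^2\log\frac1{|z|}\,dA(z),\]
applied to $F\circ\psi$ and followed by the change of variables $\xi=\psi(z)$, gives
\[\|C_\psi F\|^2=|F(0)|^2+\frac2\pi\int_{\mathbb{D}}|F'(\xi)|^2N_\psi(\xi)\,dA(\xi).\]
The choice $F(z)=z$ shows that $N_\psi$ is integrable. Suppose that $N_\psi(\xi)\leq\varepsilon\log(1/|\xi|)$ for $r<|\xi|<1$, and let $F_n\to0$ weakly with $\|F_n\|\leq1$. Then $F_n(0)\to0$ and $F_n'\to0$ uniformly for $|\xi|\leq r$, while the annulus $|\xi|>r$ contributes at most $\varepsilon$. Hence $\limsup\|C_\psi F_n\|^2\leq\varepsilon$, which proves sufficiency.

For necessity, let $0<|\xi|<1$ and $\kappa_\xi(z)=\sqrt{1-|\xi|^2}/(1-\overline{\xi}z)$. Let $B$ be the Blaschke product formed from finitely many of the zeros of $\psi-\xi$. Then $\kappa_\xi\circ\psi=\kappa_\xi(\xi)(1+BG)$ for some $G\in H^2$. Keeping only the negative Fourier coefficients of $\overline{B}+G$, we find that
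\[(1-|\xi|^2)\|C_\psi\kappa_\xi\|^2=\|1+BG\|^2=\|\overline{B}+G\|_{L^2(\mathbb{T})}^2\geq1-|B(0)|^2.\]
As $B$ exhausts the zeros of $\psi-\xi$, this becomes
\[1-e^{-2N_\psi(\xi)}\leq(1-|\xi|^2)\|C_\psi\kappa_\xi\|^2.\]
The unit vectors $\kappa_\xi$ tend weakly to $0$ as $|\xi|\to1^-$. If $C_\psi$ is compact, the right-hand side is therefore $o(1-|\xi|)$, and then so is $N_\psi(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
By Lemmas~\ref{lem:transfer} and~\ref{lem:disc}, $\mathscr{C}_\varphi$ is compact precisely when the left-hand side in Lemma~\ref{lem:count} tends to $0$ as $\mre w\to0^+$, uniformly in $\mim w$. The $c_0$ terms on the right-hand side are non-negative, so this is equivalent to \eqref{eq:littleo}.
\end{proof}

\section{Angle maps}\label{sec:angle}
We keep the notation of Section~\ref{sec:compact}, now with $\Phi(z)=((1-z)/(1+z))^\alpha$. This function is analytic with positive real part in $\mathbb{D}$, so $\varphi\in\mathscr{G}_{\geq1}$. For $|\theta|<\pi$,
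\[|\Phi(e^{i\theta})|=|\tan(\theta/2)|^\alpha\qquad\text{and}\qquad\mre\Phi(e^{i\theta})=\cos(\alpha\pi/2)|\Phi(e^{i\theta})|\gg|\theta|^\alpha.\]

\begin{proof}[Proof of Theorem~\ref{thm:angle}: Upper estimate]
By Lemma~\ref{lem:orth}, $\langle\mathscr{C}_\varphi e_l,\mathscr{C}_\varphi e_m\rangle$ vanishes unless $m/l\in p^{\mathbb{Z}}$. In that case \eqref{eq:blocks} gives, for $m\geq2$,
\[|\langle\mathscr{C}_\varphi e_l,\mathscr{C}_\varphi e_m\rangle|\leq\int_{-\pi}^\pi(lm)^{-\mre\Phi(e^{i\theta})}\,\frac{d\theta}{2\pi}\ll(\log m)^{-1/\alpha}.\]
Discarding $e_1,\ldots,e_{n-1}$, we see that $a_n(\mathscr{C}_\varphi)^2$ is at most the norm of the Hermitian matrix $(\langle\mathscr{C}_\varphi e_l,\mathscr{C}_\varphi e_m\rangle)_{l,m\geq n}$. By Schur's test, this norm is at most the supremum of the absolute row sums. Thus
\[a_n(\mathscr{C}_\varphi)^2\ll\sum_{r=0}^\infty(\log n+r\log p)^{-1/\alpha}\ll(\log n)^{1-1/\alpha}.\qedhere\]
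\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angle}: Lower estimate]
Let $j\geq3$ and $h=1/\log j$. On the arc $|\theta|\leq h^{1/\alpha}$ we have $|\Phi|\leq h$, whence $|j^{-\Phi}|\geq1/e$ and $|1-\psi|\leq c_0|\theta|+|\Phi|\log p\ll h$. In particular, $|\kappa_{1-h}\circ\psi|^2\gg1/h$ there. Integration over the arc gives
\[\|\mathscr{C}_\varphi U_j\kappa_{1-h}\|^2=\|M_jC_\psi\kappa_{1-h}\|^2\gg h^{1/\alpha-1}=(\log j)^{1-1/\alpha}.\]
There are at least $n$ values of $j$ in $[3,2n+2]$, so Lemma~\ref{lem:orth} shows that $a_n(\mathscr{C}_\varphi)^2\gg(\log n)^{1-1/\alpha}$ for $n\geq2$.
\end{proof}

\end{document}
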